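\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title{Tilting Bundles on Toric Fano Fourfolds via Blowups and Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of computer calculation, of Prabhu-Naik's theorem that every smooth toric Fano fourfold has a full strong exceptional collection of line bundles. One formula gives the collection on $110$ of the $124$ fourfolds and a second gives it on $11$ more. The last three are treated directly.
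\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X$ be a smooth projective variety, with bounded derived category of coherent sheaves $\Db(X)$. The direct sum of a full strong exceptional collection of line bundles on $X$ is a tilting bundle, and it identifies $\Db(X)$ with the derived category of a finite-dimensional algebra \cite{Bond}. The model is Be\u\i linson's collection $\Ocal,\dots,\Ocal(n)$ on $\PP^n$ \cite{Beil}.

Such collections exist on the smooth toric Fano surfaces by King \cite{King} and on the threefolds by Uehara \cite{Ueha}, whilst Efimov \cite{Efim} showed that they can fail to exist in high dimension. The fourfolds were classified by Batyrev \cite{Bat99} and Sato \cite{Sato}, and the purpose of this paper is to give a new proof of the following result of Prabhu-Naik \cite{PN}.

\begin{theorem}\label{thm:main}
On each of the $124$ smooth toric Fano fourfolds, a full strong exceptional collection of line bundles can be constructed explicitly.
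\end{theorem}

\noindent The proof in \cite{PN} checks the vanishing of cohomology by computer. It establishes fullness for thirty fourfolds one at a time, using Frobenius pushforwards or machine-computed resolutions of the diagonal, and reaches the others through products and contractions. The resolution of the diagonal due to Hanlon--Hicks--Lazarev \cite{HHL} now gives a uniform generating set, but Ramirez--Zhang--Son--Anderson \cite{RZSA} found that it is strong exceptional for only $72$ of the fourfolds.

Our proof rests on two constructions, neither of which needs the Fano condition. The first (Proposition \ref{prop:blowup}) applies in any dimension to a toric tower of projective bundles, blown up along invariant centres of codimension two whose cones share no ray. The second (Proposition \ref{prop:flip}) turns a collection of $N$ nef line bundles on a toric threefold into a collection of $2N+1$ line bundles on a fourfold, obtained by one flip from a bundle over $\PP^1$. A few primitive relations in each family of the classification show that the first construction covers $110$ fourfolds and the second covers $11$. This leaves $M_5$, which needs one more blowup, and the pair $V^4$, $\widetilde V^4$, which we treat together.

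Apart from the classification, we use only standard toric geometry and the basic results of Bondal and Orlov on semiorthogonal decompositions. Our collections need not be those of \cite{PN}, and we do not revisit the further results of that paper on resolutions of the diagonal and on the total space of $\omega_X$.

Several ingredients have precedents. Collections on towers are due to Costa--Mir\'o-Roig \cite{CoMR}. The closest earlier result to Proposition \ref{prop:blowup} is that of Hara \cite{Hara}, who treats one centre of codimension at most three in a tower of Picard number two; see also Dey--Laso\'n--Micha\l ek \cite{DLM}. Our blowup step is a higher-dimensional form of the augmentations of Hille--Perling \cite{HiPe}. Bakhtary \cite{Bakh} has a general blowup theorem for tilting bundles, in which the summands may have higher rank. Proposition \ref{prop:flip} uses the flip functor of Bondal--Orlov \cite{BoOr} and a standard argument for fibre bundles, as in \cite{CDM}. On $V^4$, both the collection and the idea of generating from it by Koszul complexes come from Ballard--Duncan--McFaddin \cite{BDM} and Castravet--Tevelev \cite{CaTe}; we include a proof that also covers $\widetilde V^4$. The tools of Section \ref{sect:background} are used in the manner of Borisov--Hua \cite{BoHu}.

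\subsection*{Notation}
All varieties are defined over $\CC$. We write $\Pic(X)$ additively, and we use the same symbol for a line bundle and its pullback to a blowup.

\section{Background}\label{sect:background}

\subsection{Toric Geometry}
Let $X$ be a smooth complete toric variety with fan $\Sigma$. By a \emph{generator} we mean the primitive vector $u$ on a ray, and $D_u$ is the corresponding divisor. We view $\Sigma$ as a simplicial complex on the set of generators, so a \emph{face} is a set of generators that spans a cone of $\Sigma$. Every wall, that is, every face of codimension one, lies in exactly two maximal faces. For a set $A$ of generators, put
\[ D_A=\sum_{u\in A}D_u, \qquad V(A)=\bigcap_{u\in A}D_u, \]
and let $\Sigma_A$ be the complex of faces contained in $A$. The intersection $V(A)$ is transverse, and it is nonempty exactly when $A$ is a face.

A \emph{primitive collection} is a minimal non-face $P$. Its \emph{primitive relation} is the expression $\sum_{u\in P}u=\sum_{v\in\tau}\gamma_v v$, where $\tau$ is a face and the $\gamma_v$ are positive integers. It defines a homomorphism
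\[ \lambda_P\colon\Pic(X)\to\ZZ,\qquad \sum_u\alpha_uD_u\mapsto\sum_{u\in P}\alpha_u-\sum_{v\in\tau}\gamma_v\alpha_v. \]
If $X$ is projective, then a line bundle $L$ is nef if and only if it is globally generated, and this holds if and only if $\lambda_P(L)\geq0$ for all $P$ \cite[Theorems 6.3.12, 6.4.11]{CLS}.

We call $L$ \emph{acyclic} if $H^i(X,L)=0$ for $i>0$. The \emph{negative set} of a divisor $\sum\alpha_uD_u$ is $\{u\mid\alpha_u<0\}$.

\begin{lemma}\label{lem:acyclic}
A line bundle $L$ is acyclic if and only if $\Sigma_I$ has zero reduced cohomology whenever $I\neq\emptyset$ is the negative set of an invariant divisor in the class $L$. It is enough to test those $I$ that are unions of primitive collections.
\end{lemma}

\begin{proof}
By \cite[Theorem 9.1.3]{CLS}, $H^i(X,L)$ is the direct sum of the groups $\widetilde H^{i-1}(\Sigma_I,\CC)$ over all invariant divisors in the class $L$. If some $u\in I$ lies in no primitive collection contained in $I$, then $\Sigma_I$ is a cone with apex $u$.
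\end{proof}

\subsection{Exceptional Collections and Tilting Sets}
For a set $\Lcal$ of objects of $\Db(X)$, let $\langle\Lcal\rangle$ be the smallest thick triangulated subcategory containing it. We say that $\Lcal$ \emph{generates} if $\langle\Lcal\rangle=\Db(X)$. The triangulated hull of an exceptional collection is admissible \cite{Bond}. In particular it is thick, and it is all of $\Db(X)$ as soon as its orthogonal is zero.

\begin{definition}
A finite subset $\Lcal\subset\Pic(X)$ is a \emph{tilting set} if it generates and $L-L'$ is acyclic for all $L,L'\in\Lcal$.
\end{definition}

\noindent On a projective variety, a nonzero map between non-isomorphic line bundles raises the degree with respect to an ample class. A tilting set, ordered by degree, is therefore a full strong exceptional collection.

We use the following facts about generation.
\begin{itemize}
\item[(G1)] The set $\Pic(X)$ generates. Indeed, by the syzygy theorem over the Cox ring, every coherent sheaf has a finite resolution by sums of line bundles.
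\item[(G2)] If $P$ is a primitive collection, then $V(P)=\emptyset$, so there is an exact Koszul complex whose summands are the line bundles $L-D_S$ for $S\subseteq P$. Each of its two end terms lies in the subcategory generated by the other terms.
\item[(G3)] Let $f\colon X\to B$ be the projectivisation of a bundle of rank $n$, and let $H$ be a relative hyperplane class. Then the subcategories $f^*\Db(B)\otimes\Ocal(kH)$, for $k$ in any $n$ consecutive integers, generate \cite{Orlo}.
\item[(G4)] Let $\pi\colon\widetilde X\to X$ be the blowup of a smooth centre $Z$ of codimension two, with exceptional divisor $\iota\colon E\to\widetilde X$ and projection $\varphi\colon E\to Z$. Then $\mathbf L\pi^*\Db(X)$ and $\iota_*\varphi^*\Db(Z)\otimes\Ocal(E)$ generate \cite{Orlo}. Taking duals, the same holds without the factor $\Ocal(E)$.
\end{itemize}

\section{Tilting Sets on Blowups of Towers (Method 1)}

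\subsection{Towers}
A \emph{tower} is a smooth complete toric variety $T$ whose primitive collections $P_1,\dots,P_r$ partition the generators. Put $n_j=|P_j|$ and $\lambda_j=\lambda_{P_j}$. By \cite[Theorem 4.3, Corollary 4.4]{Bat91}, after reordering there are toric morphisms
\[ T=T_r\to T_{r-1}\to\dots\to T_0=\mathrm{pt}, \]
where $T_j\to T_{j-1}$ is the projectivisation of a sum of $n_j$ line bundles and the $D_u$ with $u\in P_j$ are pulled back from its coordinate hyperplanes. The sum of the elements of $P_j$ lies in the fan of the fibre of $T\to T_j$, which has generators $P_{j+1}\cup\dots\cup P_r$. Hence for $u\in P_i$ we have
\begin{equation}\label{eq:triangular}
\lambda_j(D_u)=0\ \text{ if } i<j,\qquad \lambda_j(D_u)=1\ \text{ if } i=j,\qquad \lambda_j(D_u)\leq0\ \text{ if } i>j.
\end{equation}
It follows that $\Pic(T)$ has a basis $H_1,\dots,H_r$ dual to $\lambda_1,\dots,\lambda_r$, and that $H_j$ is pulled back from a relative hyperplane class of $T_j\to T_{j-1}$. For a set $A$ of generators, define the box
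\[ \Bcal(A)=\{L\in\Pic(T)\ \mid\ |A\cap P_j|\leq\lambda_j(L)<n_j\text{ for all }j\}. \]

\begin{lemma}\label{lem:tower}
Let $T$ be a tower.
\begin{itemize}
\item[(i)] If $\lambda_j(L)>-n_j$ for all $j$, then $L$ is acyclic.
\item[(ii)] The restriction of $\Bcal(A)$ to $V(A)$ generates $\Db(V(A))$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the negative set $I$ of a divisor in the class $L$ is a nonempty union of primitive collections, and let $P_j$ be the last of them. The right-hand side of its relation avoids $I$, so $\lambda_j(L)\leq-n_j$. Thus (i) follows from Lemma \ref{lem:acyclic}.

If $A$ contains some $P_j$, then $V(A)$ is empty. Otherwise $V(A)$ is an iterated projectivisation of bundles of ranks $n_j-|A\cap P_j|$, with relative hyperplane classes $H_j$, and (ii) follows from (G3).
\end{proof}

\subsection{Blowups in Codimension Two}

\begin{lemma}\label{lem:step}
Let $\{p,q\}$ be a face of the fan of $X$, and let $\pi\colon\widetilde X\to X$ be the blowup of $Z=D_p\cap D_q$, with exceptional divisor $E$.
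\begin{itemize}
\item[(i)] If $L$ is acyclic on $X$, then $L$ and $L+E$ are acyclic on $\widetilde X$.
\item[(ii)] If $L-D_p$, $L-D_q$ and $L-D_p-D_q$ are acyclic on $X$, then $L-E$ is acyclic on $\widetilde X$. If the first two are globally generated, then so is $L-E$.
\item[(iii)] Suppose that $\Lcal\subset\Pic(X)$ generates $\Db(X)$ and that the restriction of a subset $\Kcal\subseteq\Lcal$ generates $\Db(Z)$. Then each of $\Lcal\cup(\Kcal-E)$ and $\Lcal\cup(\Kcal+E)$ generates $\Db(\widetilde X)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\mathbf R\pi_*\Ocal=\mathbf R\pi_*\Ocal(E)=\Ocal_X$, which gives (i). Also $\mathbf R\pi_*\Ocal(-E)$ is the ideal sheaf $\mathcal I_Z$, and $\pi^*\mathcal I_Z$ surjects onto $\Ocal(-E)$. So (ii) follows from the exact sequence
\[ 0\to\Ocal(-D_p-D_q)\to\Ocal(-D_p)\oplus\Ocal(-D_q)\to\mathcal I_Z\to0. \]
For $K\in\Kcal$, the maps $K-E\to K$ and $K\to K+E$ have cokernels $\iota_*\varphi^*(K|_Z)$ and $\iota_*\varphi^*(K|_Z)\otimes\Ocal(E)$, so (iii) follows from (G4).
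\end{proof}

\begin{proposition}\label{prop:blowup}
Let $e_1,\dots,e_m$ be pairwise disjoint two-element faces of the fan of a tower $T$. Let $X$ be obtained by star subdivision at these faces, and let $E_1,\dots,E_m$ be the exceptional divisors. For $S\subseteq\{1,\dots,m\}$, put $e_S=\bigcup_{i\in S}e_i$ and $E_S=\sum_{i\in S}E_i$. Then
\begin{equation}\label{eq:method1}
\Lcal=\{L-E_S\ \mid\ S\subseteq\{1,\dots,m\},\ L\in\Bcal(e_S)\}
\end{equation}
is a tilting set on $X$. It contains $0$ and its members are nef.
\end{proposition}

\begin{proof}
Let $X_i$ be the variety obtained after the first $i$ subdivisions. If a generator $u$ of $T$ is not in $e_1\cup\dots\cup e_i$, then the divisor $D_u$ on $X_i$ is the pullback of the divisor $D_u$ on $T$. This applies to both elements of $e_{i+1}$.

\emph{Vanishing.} The difference of two members $L-E_S$ and $L'-E_{S'}$ is
\[ L-L'-E_{S\setminus S'}+E_{S'\setminus S}. \]
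By parts (i) and (ii) of Lemma \ref{lem:step}, applied to each blowup in turn, this is acyclic provided that $L-L'-D_B$ is acyclic on $T$ for every $B\subseteq e_S$. By \eqref{eq:triangular},
\[ \lambda_j(L-D_B)\geq|e_S\cap P_j|-|B\cap P_j|\geq0. \]
Since $\lambda_j(L')<n_j$, Lemma \ref{lem:tower}(i) gives the required acyclicity. The same inequality shows that each $L-D_B$ is globally generated, so $L-E_S$ is globally generated by Lemma \ref{lem:step}(ii).

\emph{Generation.} For a set $A$ of generators of $T$ disjoint from $e_1,\dots,e_i$, let $V_i(A)\subseteq X_i$ be the intersection of the corresponding divisors, and put
\[ \Lcal_i(A)=\{L-E_S\ \mid\ S\subseteq\{1,\dots,i\},\ L\in\Bcal(A\cup e_S)\}. \]
We show by induction on $i$ that the restriction of $\Lcal_i(A)$ generates $\Db(V_i(A))$ for all such $A$. The case $i=0$ is Lemma \ref{lem:tower}(ii). For $i>0$, the variety $V_i(A)$ is the blowup of $V_{i-1}(A)$ along the possibly empty centre $V_{i-1}(A\cup e_i)$, and $E_i$ restricts to the exceptional divisor. Moreover
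\[ \Lcal_{i-1}(A\cup e_i)\subseteq\Lcal_{i-1}(A),\qquad \Lcal_i(A)=\Lcal_{i-1}(A)\cup\bigl(\Lcal_{i-1}(A\cup e_i)-E_i\bigr), \]
so Lemma \ref{lem:step}(iii) completes the induction. Now take $i=m$ and $A=\emptyset$.
\end{proof}

\begin{example}
Sato's fourfold $W$ arises from $\PP^2\times\PP^2$, with primitive collections $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, by subdividing the three faces $\{a_i,b_i\}$. Here \eqref{eq:method1} consists of the line bundles $\Ocal(k,l)-E_S$ with $|S|\leq k,l\leq2$. There are $9+3\cdot4+3\cdot1=24$ of them.
\end{example}

\section{Tilting Sets Across a Flip (Method 2)}

\noindent Let $Y$ be a smooth projective toric threefold with fan $\Delta$ in a lattice $N_0$, and fix a maximal face $\sigma=\{y_1,y_2,y_3\}$. In $N_0\oplus\ZZ s$, define $t$ by
\begin{equation}\label{eq:flip}
y_1+y_2+y_3=s+t.
\end{equation}
The sets $\tau\cup\{s\}$ and $\tau\cup\{t\}$, for $\tau$ maximal in $\Delta$, are the maximal faces of the fan of a $Y$-bundle $f\colon X'\to\PP^1$. Replacing $\sigma\cup\{s\}$ and $\sigma\cup\{t\}$ by the three sets $\{s,t,y_i,y_j\}$ gives another smooth complete fan $\Sigma$. We denote its toric variety by $X(Y,\sigma)$.

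To a divisor $\sum\alpha_uD_u$ on either fourfold, attach the pair $(L,k)$, where $L$ is the class of $\sum_{u\neq s,t}\alpha_uD_u$ on $Y$ and
\[ k=\alpha_{y_1}+\alpha_{y_2}+\alpha_{y_3}-\alpha_s-\alpha_t. \]
This identifies both Picard groups with $\Pic(Y)\oplus\ZZ$, and $D_s$ and $D_t$ have class $(0,-1)$.

\begin{proposition}\label{prop:flip}
Let $\Lcal_Y$ be a tilting set on $Y$ that contains $0$ and consists of nef line bundles. Then
\begin{equation}\label{eq:method2}
\Lcal=\bigl(\Lcal_Y\times\{0,1\}\bigr)\cup\{(0,-1)\}
\end{equation}
is a tilting set on $X=X(Y,\sigma)$.
\end{proposition}

\begin{proof}
\emph{Vanishing.} A difference of two members has the form $(L,k)$, where $L$ is acyclic, $|k|\leq2$, and $L$ is nef if $k=2$. Let $I\neq\emptyset$ be the negative set of a divisor $\sum\alpha_uD_u$ in this class, and put $J=I\setminus\{s,t\}$. By Lemma \ref{lem:acyclic} on $Y$, the complex $\Delta_J$ has zero reduced cohomology if $J\neq\emptyset$. We show that $\Sigma_I$ has zero reduced cohomology.
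\begin{itemize}
\item If $s,t\notin I$, then $\sigma\not\subseteq I$ because $k>-3$. Hence $\Sigma_I=\Delta_J$.
\item If exactly one of $s,t$ is in $I$, then $\Sigma_I$ is a cone with that apex.
\item If $s,t\in I$ and $\sigma\cap I=\emptyset$, then $k\leq 2$ forces $k=2$ and $\alpha_{y_1}=\alpha_{y_2}=\alpha_{y_3}=0$. A nef invariant divisor whose coefficients vanish on a maximal face is effective. So $J=\emptyset$, and $\Sigma_I$ is an edge.
\item If $s,t\in I$ and $\sigma\cap I\neq\emptyset$, subdivide the edge $\{s,t\}$ at a new vertex $w$. Then $\Sigma_I$ becomes the suspension, with poles $s$ and $t$, of
\[ \Gamma=(\Delta_J\setminus\{\sigma\})\cup\{\rho\cup\{w\}\mid\rho\subsetneq\sigma,\ \rho\subseteq J\}. \]
If $\sigma\subseteq J$, then $\Gamma$ is a subdivision of $\Delta_J$. Otherwise $\Gamma$ is $\Delta_J$ with a simplex attached along a nonempty face. In both cases $\Gamma$ is homotopy equivalent to $\Delta_J$.
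\end{itemize}
Thus $(L,k)$ is acyclic.

\emph{Generation.} We first check that $\Lcal_Y\times\{0,1\}$ generates $\Db(X')$. On $X'$, the bundle $(L,k)$ restricts to $L$ on every fibre, and $(0,-1)=f^*\Ocal(1)$. We have $\mathbf Rf_*\Ocal=\Ocal$, and $\mathbf Rf_*(L,k)=0$ whenever $H^*(Y,L)=0$. So the pairs $(L,1),(L,0)$, taken in the order of $\Lcal_Y$, form an exceptional collection. The subcategory it generates contains the restriction of each $(L,0)$ to each fibre, and hence the structure sheaf of every point. Its orthogonal is therefore zero, as required.

The star subdivisions of the two fans at the vector \eqref{eq:flip} coincide. This gives blowups $g\colon\widetilde X\to X$ and $g'\colon\widetilde X\to X'$ with a common exceptional divisor $E$, where $g$ has centre $\Pi=D_s\cap D_t\cong\PP^2$. Comparing coefficients of $E$ gives $g'^*(L,k)=g^*(L,k)+kE$. Hence the exact functor $\mathbf Rg_*\mathbf Lg'^*$ sends $(L,k)$ to $(L,k)$ for $k\in\{0,1\}$ and every $L\in\Pic(Y)$. By the previous paragraph its image lies in $\langle\Lcal\rangle$, so $\langle\Lcal\rangle$ contains every $(L,0)$ and every $(L,1)$.

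The wall relation of a line in $\Pi$ is \eqref{eq:flip}, so $(L,k)$ restricts to $\Ocal_\Pi(k)$. For every $L\in\Pic(Y)$ we therefore have an exact sequence
\[ 0\to(L,1)\to(L,0)^{\oplus2}\to(L,-1)\to\Ocal_\Pi(-1)\to0. \]
Taking $L=0$ shows that $\Ocal_\Pi(-1)\in\langle\Lcal\rangle$, and then the sequence shows that $(L,-1)\in\langle\Lcal\rangle$ for every $L$. We now have all line bundles with $k\in\{-1,0,1\}$. The set $\sigma$ is a primitive collection of $\Sigma$ and each $D_{y_i}$ has $k=1$, so (G2) gives all other values of $k$ by induction. We conclude by (G1).
\end{proof}

\begin{example}
For $Y=(\PP^1)^3$, the variety $X(Y,\sigma)$ is the fourfold $M_1$. The eight bundles on $Y$ with multidegree in $\{0,1\}^3$ give a tilting set of $17$ line bundles on $M_1$.
\end{example}

\section{Three Further Fourfolds}

\subsection{The Fourfold $M_5$}
Let $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$ be the primitive collections of $\PP^2\times\PP^2$. Let $X_1$ be its blowup along $D_{a_1}\cap D_{b_1}$, with exceptional divisor $E$, and let $X$ be the blowup of $X_1$ along $Z=E\cap D_{a_2}$, with exceptional divisor $F$. Write $[k,l,m]=\Ocal(k,l)-mE$, and put
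\[ \Lcal_1=\{[k,l,m]\mid m\in\{0,1\},\ m\leq k,l\leq2\},\qquad \Kcal=\{[0,0,0],[0,1,0],[1,1,1],[1,2,1]\}. \]

\begin{proposition}\label{prop:M5}
The set $\Lcal_1\cup(\Kcal+F)$ is a tilting set on $X$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:blowup}, $\Lcal_1$ is a tilting set on $X_1$. The surface $Z$ is a $\PP^1$-bundle over the line $V(a_1,a_2,b_1)=\mathrm{pt}\times\PP^1$, and $[1,1,1]$ is a relative hyperplane class. So the restriction of $\Kcal\subset\Lcal_1$ generates $\Db(Z)$ by (G3), and our set generates by Lemma \ref{lem:step}(iii).

Next observe that, on $X_1$,
\begin{equation}\label{eq:M5}
[k,l,m]\text{ is acyclic if }-1\leq m\leq2\text{ and }k,l\geq\max(m,0)-2.
\end{equation}
For $m\leq1$ this follows from Lemma \ref{lem:step}. For $m=2$ it then follows from the Koszul complex of the primitive collection $\{a_1,b_1\}$, namely
\[ 0\to[k-1,l-1,0]\to[k-1,l,1]\oplus[k,l-1,1]\to[k,l,2]\to0. \]
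By Lemma \ref{lem:step}(i), the only differences left to check are $L-K-F$ with $L\in\Lcal_1$ and $K\in\Kcal$. Here $L-K=[k,l,m]$ with $|m|\leq1$, $k\geq m$ and $l\geq m-1$. Subtracting $D_{a_2}$, $E$, or both gives $[k-1,l,m]$, $[k,l,m+1]$ and $[k-1,l,m+1]$. These are acyclic by \eqref{eq:M5}, so $L-K-F$ is acyclic by Lemma \ref{lem:step}(ii).
\end{proof}

\subsection{The Fourfolds $V^4$ and $\widetilde V^4$}\label{subsect:V}
Let $\ell=5$ for $V^4$ and $\ell=4$ for $\widetilde V^4$, and write $[\ell]=\{1,\dots,\ell\}$. The generators are vectors $x_1,\dots,x_5$ with sum zero, together with $y_i=-x_i$ for $i\in[\ell]$. The primitive relations are $x_i+y_i=0$ and
\begin{equation}\label{eq:V}
\sum_{i\in A}x_i=\sum_{i\in B}y_i\quad\text{if }B\subseteq[\ell],\qquad\qquad
\sum_{i\in A}y_i=\sum_{i\in B}x_i\quad\text{if }A\subseteq[\ell],
\end{equation}
where $\{1,\dots,5\}=A\sqcup B$ and $|A|=3$. The functions $f_i=\alpha_{x_i}+\alpha_{y_i}$ for $i\in[\ell]$ and $k=\alpha_{x_1}+\dots+\alpha_{x_5}$ identify the Picard group with $\ZZ^\ell\oplus\ZZ$. For $J\subseteq[\ell]$, let $L_{J,k}$ be the line bundle for which $(f_i)$ is the indicator vector of $J$ and the last coordinate is $k$.

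\begin{proposition}\label{prop:V}
The line bundles $L_{J,k}$ for which $(|J|,k)$ is one of
\begin{equation}\label{eq:Vlist}
(0,-1),\quad(0,0),\ (1,0),\quad(0,1),\ (1,1),\ (2,1),\quad(\ell-1,2),\ (\ell,2),\quad(\ell,3)
\end{equation}
form a tilting set $\Lcal$. It has $30$ members on $V^4$ and $23$ members on $\widetilde V^4$.
\end{proposition}

\begin{proof}
\emph{Vanishing.} The homomorphisms $\lambda_P$ of the relations \eqref{eq:V} take the values $k-|J\cap B|$ and $|J\cap A|-k$ on $L_{J,k}$. For each pair in \eqref{eq:Vlist} these lie in $\{-1,0,1\}$. So a difference $L$ of two members has $f_i(L)\geq-1$ for all $i$, and $\lambda_P(L)\geq-2$ for every primitive triple $P$.

Suppose that the negative set $I$ of a divisor in the class $L$ is a nonempty union of primitive collections. As $f_i(L)\geq-1$, it contains no pair $\{x_i,y_i\}$. Thus $|I|\leq5$, and $I$ cannot contain triples of both kinds. It therefore consists only of $x$'s or only of $y$'s. For a primitive triple $P\subseteq I$, the right-hand side of \eqref{eq:V} then avoids $I$, so $\lambda_P(L)\leq-3$. This contradiction shows that $L$ is acyclic.

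\emph{Generation.} Call $(j,k)$ \emph{known} if $L_{J,k}\in\langle\Lcal\rangle$ for all $J$ with $|J|=j$. The pairs $(0,k),\dots,(\ell,k)$ form \emph{row $k$}. By (G2), the triples of $y$'s and the triples of $x$'s give the following two rules.
\begin{itemize}
\item[(a)] If three consecutive pairs in a row are known, then the whole row is known.
\item[(b)] Let $0\leq j\leq2$. If rows $k+1$ and $k+2$ are known, then $(j,k)$ is known if and only if $(j+\ell-2,k+3)$ is known. From row $k+1$, only $(j,k+1)$ and $(j+1,k+1)$ are needed.
\end{itemize}
Indeed, if $J$ is disjoint from $A$, the Koszul complex of $\{y_i\}_{i\in A}$ has summands $L_{J\cup S,k}$ for $S\subseteq A$, and that of $\{x_i\}_{i\in A}$ has summands $L_{J\cup(S\cap[\ell]),\,k+|S|}$. In the first case $A$ is any subset of $[\ell]$ of size $3$, and in the second $A\cap[\ell]$ is any subset of size $\ell-2$.

Row $1$ is known by (a). Rule (b) takes $(0,-1)$ to $(\ell-2,2)$, so row $2$ is known by (a). Rule (b) then takes $(\ell,3)$ to $(2,0)$, so row $0$ is known by (a). Given three consecutive known rows, (b) supplies the last three pairs of the next row and the first three pairs of the previous row. Hence every row is known. The Koszul complexes of the pairs $\{x_i,y_i\}$ now extend the range of each $f_i$ in turn from $\{0,1\}$ to $\ZZ$, and we conclude by (G1).
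\end{proof}

\section{Full Strong Exceptional Collections on the Toric Fano Fourfolds}

\noindent It remains to match the constructions with the classification. The next statement records the part of the published lists of primitive relations that we need.

\begin{theorem}[{Batyrev \cite[\S\S3--4]{Bat99}, Sato \cite{Sato}}]\label{thm:class}
A smooth toric Fano fourfold is either one of the two varieties in Section \ref{subsect:V}, or it belongs to a row of the table in Appendix \ref{app:table}. In the latter case its generators are, without repetition:
\begin{itemize}
\item the elements of disjoint primitive collections $\{a_i\},\{b_i\},\dots$ of the listed sizes, which we call \emph{blocks};
\item the listed sums;
\item in part \textup{II} only, two vectors $s$ and $t$.
\end{itemize}
In part \textup{II}, the listed relation is primitive and all generators other than $s,t$ lie in a hyperplane through the origin. In part \textup{III}, each block has sum zero.
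\end{theorem}

To recover the fans from these data, we use the Fano condition in the following form. For every maximal face $\tau$ there is an integral linear function $h_\tau$ that equals $1$ on $\tau$ and is at most $0$ on all other generators.

Call a relation $w=p+q$ between generators of a smooth complete fan \emph{contractible} if every maximal face containing $w$ contains $p$ or $q$. On a Fano variety every relation $w=p+q$ is contractible, since $w\in\tau$ gives $h_\tau(p)+h_\tau(q)=1$.

\begin{lemma}\label{lem:contract}
If $w=p+q$ is contractible in $\Sigma$, then $\Sigma$ is the star subdivision at $\{p,q\}$ of a smooth complete fan $\Sigma'$. Every face of $\Sigma'$ that is not a face of $\Sigma$ contains $\{p,q\}$. A contractible relation $w'=p'+q'$ with $w'\neq w$ and $p',q'\notin\{w,p,q\}$ remains contractible in $\Sigma'$.
\end{lemma}

\begin{proof}
No face contains all of $w,p,q$, as they are linearly dependent. If $\rho\cup\{w,p\}$ is maximal, then the other maximal face on the wall $\rho\cup\{w\}$ must be $\rho\cup\{w,q\}$, and conversely. So the faces containing $w$ fall into triples $\rho\cup\{w\}$, $\rho\cup\{w,p\}$, $\rho\cup\{w,q\}$ with $w,p,q\notin\rho$. The relative interiors of these three cones partition that of the smooth cone on $\rho\cup\{p,q\}$, and replacing each triple by this cone gives $\Sigma'$. If a new maximal face $\rho\cup\{p,q\}$ contains $w'$, then so does $\rho\cup\{w,p\}$ or $\rho\cup\{w,q\}$, and hence $\rho$ contains $p'$ or $q'$.
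\end{proof}

\begin{lemma}\label{lem:blocks}
Suppose that the generators of a smooth complete fan of dimension $n$ are partitioned into non-faces $P_1,\dots,P_r$ with $\sum_j(|P_j|-1)=n$. Then the fan defines a tower with primitive collections $P_1,\dots,P_r$.
\end{lemma}

\begin{proof}
A maximal face omits at least one element of each $P_j$, and so exactly one by counting. Deleting from it an element of $P_j$ gives a wall, and the other maximal face on that wall must contain the element of $P_j$ that was omitted. Hence every choice of one omitted element from each $P_j$ gives a maximal face.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be a smooth toric Fano fourfold with fan $\Sigma$. We exhibit a tilting set in each case of Theorem \ref{thm:class}. For $V^4$ and $\widetilde V^4$ it is given by Proposition \ref{prop:V}.

\emph{Part I.} The listed sums are taken over disjoint pairs, and the two elements of each pair lie in different blocks. By Lemma \ref{lem:contract} we can contract the sums one after another, and the blocks remain non-faces. The result is a tower by Lemma \ref{lem:blocks}. Thus \eqref{eq:method1} is a tilting set on $X$.

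\emph{Part II.} Write the listed relation as $y_1+y_2+y_3=s+t$, put $\sigma=\{y_1,y_2,y_3\}$, and let $H$ be the hyperplane containing the generators other than $s,t$. The vectors $s$ and $t$ lie on opposite sides of $H$, and $\{s,t\}$ is a face because the relation is primitive. If a maximal face $\tau$ contains $s$ and $t$, then $\sum_ih_\tau(y_i)=2$, so $\tau=\{s,t,y_i,y_j\}$. Crossing the walls $\{s,t,y_i\}$ shows that all three such sets occur. The other maximal faces come in pairs $\rho\cup\{s\}$, $\rho\cup\{t\}$ with $\rho\subset H$.

The maximal cones of the fan cut out on $H$ are these $\rho$ and the three cones on $\{s+t,y_i,y_j\}$. The last three form the star subdivision of the cone on $\sigma$, and merging them gives a complete fan $\Delta$ in $H$. Since $\{s,t,y_1,y_2\}$ is a lattice basis, so is $\sigma\cup\{s\}$. Therefore $\Delta$ defines a smooth threefold $Y$, and $X=X(Y,\sigma)$.

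The only face of $\Delta$ that is not a face of $\Sigma$ is $\sigma$, so the blocks are non-faces of $\Delta$. If a sum $w=p+q$ is listed, it is contractible in $\Delta$. To see this, apply contractibility in $\Sigma$ to the faces $\rho\cup\{s\}$ and, when $w\in\sigma$, to a face $\{s,t,w,y_j\}$. As in part I, $Y$ is then a tower or a blowup of one, and Proposition \ref{prop:blowup} gives a tilting set of nef line bundles on $Y$ containing $0$. Thus \eqref{eq:method2} is a tilting set on $X$.

\emph{Part III.} Put $w=a_1+b_1$. By Lemma \ref{lem:contract} we can contract first $w+a_2$ and then $w$. By Lemma \ref{lem:blocks} the result is a tower whose two primitive collections are triples with sum zero, which is $\PP^2\times\PP^2$. So $X$ is the variety of Proposition \ref{prop:M5}.

In every case, ordering the tilting set by anticanonical degree gives an explicit full strong exceptional collection of line bundles.
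\end{proof}

\appendix
\section{The Smooth Toric Fano Fourfolds}\label{app:table}

\noindent The names of the varieties are those of \cite{Bat99,Sato}, and $S_i$ is the blowup of $\PP^2$ in $i$ invariant points. The primitive collections of each family are also tabulated in \cite{Nobi}. We have renamed the generators so that the blocks, in the order listed, are $\{a_i\}$, $\{b_i\}$, $\{c_i\}$, $\{d_i\}$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||l|c|l|l|}
\hline
Part & Varieties & Number & Block sizes & Sums; relation in part II \\
\hline\hline
I & $\PP^4$; $B_i$; $C_i$ & 10 & $(5)$; $(4,2)$; $(3,3)$ & none \\
 & $D_i$; $L_i$ & 32 & $(3,2,2)$; $(2,2,2,2)$ & none \\
 & $E_i$ & 3 & $(4,2)$ & $a_1+b_1$ \\
 & $G_2,G_4,G_5,G_6$ & 4 & $(3,3)$ & $a_1+b_1$ \\
 & $H_i$ & 10 & $(2,2,3)$ & $a_1+b_1$ \\
 & $I_i$ & 15 & $(3,2,2)$ & $a_1+b_1$ \\
 & $Q_i$ & 17 & $(2,2,2,2)$ & $a_1+b_1$ \\
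 & $K_i$ & 4 & $(2,2,3)$ & $a_1+b_1,\ a_2+b_2$ \\
 & $U_i$ & 8 & $(2,2,2,2)$ & $a_1+b_1,\ a_2+b_2$ \\
 & $Z_1,Z_2$ & 2 & $(3,3)$ & $a_1+b_1,\ a_2+b_2$ \\
 & No.\ 108 of \cite{Bat99} & 1 & $(3,2,2)$ & $a_1+b_1,\ a_2+c_1$ \\
 & $W$ & 1 & $(3,3)$ & $a_1+b_1,\ a_2+b_2,\ a_3+b_3$ \\
 & $S_i\times S_j$, $2\leq i\leq j\leq3$ & 3 & $(2,2,2,2)$ & $a_k+b_k\ (k<i),\ c_k+d_k\ (k<j)$ \\
\hline
II & $G_1,G_3$ & 2 & $(3,2)$ & none; $a_1+a_2+b_1=s+t$ \\
 & $J_1,J_2$ & 2 & $(3,2)$ & $a_3+b_1$; $a_1+a_2+b_1=s+t$ \\
 & $M_1,\dots,M_4$ & 4 & $(2,2,2)$ & none; $a_1+b_1+c_1=s+t$ \\
 & $R_1,R_2,R_3$ & 3 & $(2,2,2)$ & $a_2+b_2$; $a_1+b_1+c_1=s+t$ \\
\hline
III & $M_5$ & 1 & $(3,3)$ & $a_1+b_1,\ (a_1+b_1)+a_2$ \\
\hline
\end{tabular}
\end{center}

\medskip
\noindent The three parts contain $110$, $11$ and $1$ varieties, and $V^4$ and $\widetilde V^4$ bring the total to $124$. The members of a family are distinguished by the sums of their blocks, which play no role in the proof for part I. In part II these sums are as follows, and they exhibit the hyperplane in Theorem \ref{thm:class}.
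\begin{itemize}
\item For $G_1,G_3$: $b_1+b_2=0$, and $a_1+a_2+a_3$ is $2b_2$ or $b_2$.
\item For $J_1,J_2$: $b_1+b_2=0$, and $a_1+a_2+a_3$ is $0$ or $b_2$.
\item For $M_1,\dots,M_4$: $a_1+a_2=0$, and $(b_1+b_2,\,c_1+c_2)$ is $(0,0)$, $(a_2,a_2)$, $(a_2,b_2)$ or $(a_2,0)$.
\item For $R_1,R_2,R_3$: $a_1+a_2=b_1+b_2=0$, and $c_1+c_2$ is $a_2+b_2$, $a_2$ or $0$.
\end{itemize}

\end{document}
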